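\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\rr}{{\mathbf R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}

\begin{document}

\title{Binary quartic blenders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reznick showed that, up to sign, the non-trivial closed convex cones of
binary quartics which are stable under linear substitutions form a
one-parameter family, and he found the dual of each. We give a short,
self-contained proof. The cones are constructed by minimizing a ratio of
coefficients over an orbit, and their duals are found by averaging.
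Neither invariant theory nor a sum-of-squares certificate is needed.
\end{abstract}

\maketitle

\section{Introduction and Overview}

Write $F_{2,4}$ for the space of real binary quartics
\begin{equation}
p(x,y) = \sum_{i=0}^4 \binom 4i a_i(p)\,x^{4-i}y^i.
\end{equation}
For a real $2\times 2$ matrix $M$, possibly singular, put
$(p\circ M)(v) = p(Mv)$. The set of all forms $p \circ M$ is denoted
$[[p]]$, and $p \sim q$ means that $q = p\circ M$ with $M$ invertible.

\begin{definition}
A {\it blender} is a non-empty closed set $B \subseteq F_{2,4}$ such that
$p+q \in B$ and $[[p]] \subseteq B$ whenever $p,q \in B$.
\end{definition}

Scalar matrices show that a blender is a convex cone. The notion is due
to Reznick \cite{Re1}, for forms of any degree in any number of
variables. Two familiar cones will frame the discussion: $P_{2,4}$
consists of the non-negative ({\it psd}) quartics and is plainly a
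blender, and $Q_{2,4}$ consists of the sums of 4th powers of real linear
forms.

Our subject is the classification theorem of Reznick's paper
{\it Blenders} \cite[Thm.5.7]{Re2}, which determines the set
$\mathcal B_{2,4}$ of all blenders in $F_{2,4}$. Let
\begin{equation}
f_\la(x,y) := x^4 + 6\la x^2y^2 + y^4, \qquad
U(\tau) := -\frac{1+3\tau}{3-3\tau},
\end{equation}
and let
\begin{equation}\label{E:Btau}
B_\tau := \bigcup_{\tau \le \la \le \frac 13} [[f_\la]]
\quad \text{for } -\tfrac 13 < \tau \le 0, \qquad
B_{-\frac 13} := P_{2,4}.
\end{equation}
The theorem says that the blenders other than $\{0\}$ and $F_{2,4}$ are
exactly the sets $\pm B_\tau$, and that the dual cone of $B_\tau$ is
$B_{U(\tau)}$. (In \cite{Re2} the union is also written for
$\tau = -\frac 13$, where it would miss $x^2(x^2+y^2)$. The proof there
takes $B_{-\frac 13} = P_{2,4}$, as we do.)

The difficulty is to show that every value of $\tau$ really gives a
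blender. Reznick checks the axioms for the union \eqref{E:Btau}.
Closedness comes from the classical invariants $I$ and $J$ and the
behavior of $J/I^{3/2}$. Closure under addition and the duality both
come from an inequality for a one-parameter family of quartics in four
variables, which is proved by exhibiting a sum of four squares
\cite[Thms.5.4,\,5.5]{Re2}.

There is a parallel literature in Lie theory. Paneitz \cite{Pa}
classified the invariant cones in a simple Lie algebra by their sections
with a compact Cartan subalgebra, and showed that this correspondence
respects duality. The analogous theory for causal symmetric spaces is
developed in \cite{HO}; binary quartics may be viewed as tangent vectors
to $SL_3(\rr)/SO(1,2)$. That approach rests on root systems and on
convexity theorems for the projection of an orbit.

We avoid all of these tools. Any linear inequality, imposed on the whole
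of $[[p]]$, defines a blender. Compactness supplies such an inequality
which is tight for $f_\tau$, and the proof never needs to know what the
inequality is. Once the blenders are known to exist, their duals can be
read off in the plane spanned by $x^4+y^4$ and $x^2y^2$.

The paper is arranged as follows. Section two proves the few general
facts from \cite{Re1} that we use. In section three we show first that
there are no non-trivial blenders besides the $\pm B_\tau$
(Prop.~\ref{P:unique}). This half is a condensed form of the argument in
\cite{Re2}. We then give the compactness argument
(Prop.~\ref{P:exist}), which we have not seen elsewhere, and complete the
classification (Theorem~\ref{T:main}). The averaging in the last step is
standard; Reznick applies it to octics in \cite[Thm.7.6]{Re2}. All
citations are for credit only, and no proof below depends on them.

\section{The inner product}

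Duality refers to the classical inner product: we set
\begin{equation}
\begin{gathered}
{[p,q]} := \sum_{i=0}^4 \binom 4i a_i(p)a_i(q), \\
B^* := \{q \in F_{2,4} : [p,q] \ge 0 \text{ for all } p \in B\}.
\end{gathered}
\end{equation}
By the binomial theorem,
\begin{equation}\label{E:eval}
[p,(\al x + \be y)^4] = p(\al,\be).
\end{equation}
Only $0$ is orthogonal to every 4th power, so the 4th powers span
$F_{2,4}$. Consequently
\begin{equation}\label{E:adj}
[p\circ M,q] = [p,q\circ M^t],
\end{equation}
because both sides equal $(p\circ M)(\al,\be)$ when
$q = (\al x + \be y)^4$.

Call a blender $B$ {\it positive} if
$Q_{2,4} \subseteq B \subseteq P_{2,4}$. Note that $-B$ is a blender
whenever $B$ is.

\begin{proposition}\label{P:sign}\cite[pp.46,\,141]{Re1}

\noindent (i) If $B \neq \{0\}, F_{2,4}$ is a blender, then $B$ or $-B$
is positive.

\noindent (ii) The dual of a positive blender is a positive blender.
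\end{proposition}

\begin{proof}
(i) If $p \in B$, $u \in \rr^2$ and $\ell$ is a linear form, then the
substitution $v \mapsto \ell(v)u$ gives $p(u)\ell^4 \in B$. Thus
$B \supseteq Q_{2,4}$ if some member of $B$ takes a positive value, and
$B \supseteq -Q_{2,4}$ if some member takes a negative value. One of
these occurs, as $B \neq \{0\}$. They do not both occur, as the 4th
powers span and $B \neq F_{2,4}$.

(ii) The set $B^*$ is closed under sums and limits, and under
substitutions by \eqref{E:adj}. By \eqref{E:eval}, $B \subseteq P_{2,4}$
gives $Q_{2,4} \subseteq B^*$, and $Q_{2,4} \subseteq B$ gives
$B^* \subseteq P_{2,4}$.
\end{proof}

\section{$\mathcal B_{2,4}$: the classification}

We begin with a variant of the normal form of Powers and Reznick
\cite[Thm.6]{PR}, stated so as to include forms with zeros.

\begin{lemma}\label{L:even}
If $p \in P_{2,4}$, then $p \sim ax^4 + bx^2y^2 + cy^4$ for some
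$a,b,c \ge 0$.
\end{lemma}

\begin{proof}
We may assume $p \neq 0$. Its real linear factors have even multiplicity,
so $p = gh$ for psd quadratic forms $g,h$. It is enough to diagonalize
$g$ and $h$ simultaneously. If $g+h$ is definite, choose coordinates in
which $g+h = x^2+y^2$, and rotate them to make $g$ diagonal. Otherwise
$g$ and $h$ have a common non-trivial zero. After moving it to $(0,1)$,
both are multiples of $x^2$.
\end{proof}

One particular substitution will be needed:
\begin{equation}\label{E:flip}
f_\la(x+y,x-y) = (2+6\la)(x^4+y^4) + 12(1-\la)x^2y^2.
\end{equation}
It shows that $f_{-\frac 13} \sim x^2y^2$ and that, for
$\la > -\frac 13$,
\begin{equation}\label{E:T}
f_\la \sim f_{T(\la)}, \qquad \text{where } T(\la) := \frac{1-\la}{1+3\la}.
\end{equation}
The map $T$ is a decreasing involution of $(-\frac 13,\infty)$ which
fixes $\frac 13$ and exchanges $0$ and $1$.

For a positive blender $B$, let $\De(B) := \{\la : f_\la \in B\}$. Since
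$f_\la$ is affine in $\la$, this is a closed interval. It contains $0$
because $f_0 \in Q_{2,4}$, and it contains no $\la < -\frac 13$ because
$f_\la(1,1) = 2+6\la$. Hence $\min\De(B)$ exists and lies in
$[-\frac 13,0]$. This number determines $B$; compare
\cite[Lemma 5.1, Thm.5.6]{Re2}.

\begin{proposition}\label{P:unique}
Suppose $B$ is a positive blender and $\tau = \min\De(B)$. Then
$B = B_\tau$. If $\tau > -\frac 13$, then also $x^2y^2 \notin B$ and
$\De(B) = [\tau,T(\tau)]$.
\end{proposition}

\begin{proof}
If $\tau = -\frac 13$, then $B$ contains $x^2y^2$ as well as $x^4$ and
$y^4$, so $B = P_{2,4}$ by Lemma~\ref{L:even}.

Suppose $\tau > -\frac 13$. Then $x^2y^2 \notin B$, since
$x^2y^2 \sim f_{-\frac 13}$. By \eqref{E:T}, the decreasing involution
$T$ preserves $\De(B)$, so $\De(B) = [\tau,T(\tau)]$. As
$T(\tau) \ge 1$, we have $B_\tau \subseteq B$.

Conversely, let $p \in B$. Both $B$ and $B_\tau$ are stable under $\sim$,
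so we may take $p = ax^4+bx^2y^2+cy^4$ with $a \ge c \ge 0$ and
$b \ge 0$. If $c > 0$, then scaling the variables gives
$p \sim f_\la \sim f_{T(\la)}$ for some $\la \in \De(B)$. One of
$\la, T(\la)$ lies in $[\tau,\frac 13]$, so $p \in B_\tau$. If $c = 0$,
then $bx^2y^2 = \lim_{\ep \to 0} p(\ep x,\ep^{-1}y) \in B$. This forces
$b = 0$, and $p = ax^4 \in [[f_0]] \subseteq B_\tau$.
\end{proof}

We come to the main point.

\begin{proposition}\label{P:exist}
For every $\tau \in [-\frac 13,0]$ there is a positive blender $B$ with
$\min\De(B) = \tau$.
\end{proposition}

\begin{proof}
For $\tau = -\frac 13$, take $P_{2,4}$. For the other values, observe
that if $L$ is any linear functional on $F_{2,4}$, then
\begin{equation}
C_L := \{p \in F_{2,4} : L(p\circ M) \ge 0 \text{ for all } M\}
\end{equation}
is a blender: it is an intersection of closed convex cones, and
$(p\circ M')\circ M = p\circ(M'M)$. It suffices to choose $L$ so that
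$C_L$ contains $f_\tau$ but no $f_\la$ with $\la < \tau$; such a $C_L$ is
positive by Prop.~\ref{P:sign}(i). For $\tau = 0$ we may take $L = a_2$,
which is non-negative on 4th powers and has $a_2(f_\la) = \la$.

Suppose $-\frac 13 < \tau < 0$, and for $M \neq 0$ consider
\begin{equation}
R(M) := \frac{a_2(f_\tau\circ M)}{a_0(f_\tau\circ M) + a_4(f_\tau\circ M)}.
\end{equation}
The denominator is the sum of the values of $f_\tau$ at the two columns
of $M$. It is positive, since $f_\tau = (x^2-y^2)^2 + (2+6\tau)x^2y^2$ is
positive definite. Thus $R$ is continuous and homogeneous of degree $0$,
and by compactness of the unit sphere it attains a minimum $-m$ at some
$N \neq 0$. The identity matrix gives $-m \le \tau$, so $m > 0$.

Let $L := a_2 + m(a_0+a_4)$. By the choice of $m$, we have
$f_\tau \in C_L$ and $L(f_\tau\circ N) = 0$. On the other hand,
\begin{equation}
L\bigl((\al x+\be y)^4\bigr) = \al^2\be^2 + m(\al^4+\be^4) > 0
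\quad \text{for } (\al,\be) \neq (0,0),
\end{equation}
and $f_0\circ N$ is a sum of two 4th powers, not both zero. So the affine
function $\la \mapsto L(f_\la\circ N)$ is positive at $0$ and vanishes at
$\tau < 0$. It is therefore negative for $\la < \tau$, and these $f_\la$
are not in $C_L$.
\end{proof}

\begin{theorem}\label{T:main}\cite[Thm.5.7]{Re2}
The blenders in $F_{2,4}$ are precisely $\{0\}$, $F_{2,4}$ and the sets
$\pm B_\tau$, $\tau \in [-\frac 13,0]$. We have $\min\De(B_\tau) = \tau$,
and as $\tau$ decreases, $B_\tau$ increases strictly from
$B_0 = Q_{2,4}$ to $B_{-\frac 13} = P_{2,4}$. Moreover,
$B_\tau^* = B_{U(\tau)}$.
\end{theorem}

\begin{proof}
By Props.~\ref{P:unique} and \ref{P:exist}, the positive blenders are
exactly the $B_\tau$, and $\min\De(B_\tau) = \tau$. In particular they
are distinct, and they are nested by \eqref{E:Btau}.
Prop.~\ref{P:sign}(i) completes the list. Since $f_1 \sim f_0$, we have
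$f_\la = (1-\la)f_0 + \la f_1 \in Q_{2,4}$ for $0 \le \la \le 1$. Hence
$B_0 \subseteq Q_{2,4}$, and equality holds because $B_0$ is positive.

By Prop.~\ref{P:sign}(ii), $B_\tau^* = B_\si$, where $\si$ is the least
$\mu \in [-\frac 13,0]$ with $f_\mu \in B_\tau^*$. If $\tau = -\frac 13$,
then $0 \le [x^2y^2,f_\si] = \si$, so $\si = 0 = U(-\frac 13)$.

Suppose $\tau > -\frac 13$ and $p \in B_\tau$. The average of the four
forms $p(x,\pm y)$, $p(y,\pm x)$ is
\begin{equation}
\bar p = \tfrac 12\bigl(a_0(p)+a_4(p)\bigr)(x^4+y^4) + 6a_2(p)x^2y^2
\in B_\tau.
\end{equation}
Since $\bar p$ is psd and $x^2y^2 \notin B_\tau$, we can write
$\bar p = cf_\la$ with $c \ge 0$ and
$\la \in \De(B_\tau) = [\tau,T(\tau)]$. For $\mu \le 0$, it follows that
\begin{equation}
[p,f_\mu] = a_0(p) + a_4(p) + 6\mu a_2(p) = 2c(1+3\mu\la)
\ge 2c\bigl(1+3\mu T(\tau)\bigr).
\end{equation}
Equality holds, with $c=1$, for $p = f_{T(\tau)} \in B_\tau$. Thus
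$f_\mu \in B_\tau^*$ if and only if $1+3\mu T(\tau) \ge 0$, and so
$\si = -1/(3T(\tau)) = U(\tau)$.
\end{proof}

The inequality on which the original proof was built,
$[f_\tau\circ M,f_{U(\tau)}\circ M'] \ge 0$ for all $M,M'$
\cite[Thm.5.4]{Re2}, is now a consequence of the theorem.

The compactness argument is not special to binary quartics. Let $p$ be a
positive definite form of degree $2r$ in $n$ variables, and let $\phi$ be
a linear functional which is negative at $p$ and non-negative on the
$2r$-th powers of linear forms. Use $\phi$ in place of $a_2$, and the sum
of the coefficients of the $x_i^{2r}$ in place of $a_0+a_4$. The proof of
Prop.~\ref{P:exist} then produces a blender which contains $p$ but does
not contain $p - \ep\sum_i x_i^{2r}$ for any $\ep > 0$.

\end{document}
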